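# Dynamical Ensemble Equivalence for Shell Models of Turbulence with Weak Conservative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dynamical ensemble equivalence between a forced viscous shell model and its time-reversible version at fixed energy, in the presence of an arbitrarily weak energy-conserving noise. The GOY and Sabra models are included, and the forcing need not be small. The number of shells tends to infinity with $\nu k_N^2$ fixed. Along subsequences, and outside a countable set of values of this parameter, the laws of the normalized velocity field agree in total variation, and the structure functions of every order agree on every shell. The states covered range from equipartition to states arbitrarily far from it. The mean reversible viscosity does not approach $\nu$: the ratio tends to $\frac43\ln 4$.

## 1. Introduction

In equilibrium, the statistics of a large system do not depend on whether its energy is fixed or allowed to fluctuate. Gallavotti [1] conjectured that turbulence has a similar property. If the viscosity is replaced by a multiplier that keeps a global quantity constant, the equations become time-reversible, and their stationary averages should agree with the viscous ones at large Reynolds number. A related constrained system had been simulated by She and Jackson [2].

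Biferale, Pierotti and Vulpiani [3] tested the conjecture on the GOY shell model, fixing the energy at its viscous mean. They found equipartition at weak forcing. At stronger forcing a cascade range appeared in front of a thermalized range, with exponents close to the viscous ones.

The later evidence is also numerical. For the Sabra model, Biferale et al. [4] found that fixing the enstrophy works well, whereas fixing the energy reproduced the viscous statistics only in the quasi-equilibrium regime. Their formulation includes the rule that the multiplier has mean $\nu$. For the Navier–Stokes equations at fixed energy, Shukla et al. [5] found a transition between partially thermalized, or *warm*, states and hydrodynamic states. Margazoglou et al. [6] tested two forms of the conjecture: $\nu\to0$ at fixed cutoff, and infinite cutoff at fixed $\nu$.

The mathematical results we know concern particle systems and kinetic models [7, 8, 9]. We know of no published proof for the stationary states of a shell model.

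In this paper we prove the equivalence, with the energy matched as in [3], in a joint limit $N\to\infty$, $\nu\propto k_N^{-2}$. This limit contains warm states arbitrarily far from equipartition. We also show that the rule for the mean multiplier fails there by an explicit factor.

In place of an ergodic hypothesis we add a weak energy-conserving noise, a device familiar from hydrodynamic limits [10] and from Gaussian thermostats [11]. The results therefore do not settle the deterministic problem. The noise is exponentially slower than the nonlinearity at small scales, so the nonlinearity cannot be treated as a perturbation. Instead we use estimates of Nash–Moser type, in which a divergence-free drift cancels whatever its size.

Section 2 treats equilibrium and the simplest thermostat. Section 3 introduces the two shell models. Section 4 states and proves the results, and Section 5 discusses their limits.

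## 2. Equilibrium and Non-equilibrium States on the Energy Sphere

### 2.1 Equilibrium

Take $N$ shells with wave numbers $k_n=2^n$ and complex velocities $U_n$. Collect them in $u\in\mathbb R^D$, $D=2N$, so that coordinate $i$ belongs to shell $n(i)=\lceil i/2\rceil$. The ideal dynamics is $\dot u=B(u)$, where $B$ is a homogeneous quadratic field with
$$u\cdot B=0,\qquad \operatorname{div}B=0,\qquad B_1(u)=\sum_{3\le i<j\le6}\beta_{ij}u_iu_j,\quad|\beta_{ij}|\le\beta. \tag{1}$$
The constant $\beta$ is independent of $N$. The other coefficients of $B$ are unrestricted.

Write $u=rx$ with $|x|^2=D$, so that the energy is $E=|u|^2/2=Nr^2$. The microcanonical measure $m$ is the uniform probability on the sphere $|x|^2=D$. Integrals and $L^s$ norms refer to $m$ unless another measure is shown.

Fix $\sigma>0$ and put $\gamma_i=\sigma n(i)^2$, $G=\operatorname{diag}(\gamma_i)$. The noise has generator $S=\operatorname{div}(\mathsf G\nabla)$, where
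$$\mathsf G=G-\frac{Gu\otimes Gu}{u\cdot Gu},\qquad \Gamma(\phi)=\nabla\phi\cdot\mathsf G\nabla\phi=\min_{t\in\mathbb R}\sum_i\gamma_i(\partial_i\phi-tu_i)^2. \tag{2}$$
Since $\mathsf Gu=0$, it conserves energy. On each sphere it is elliptic and self-adjoint.

For functions of $x$, $\nabla$ is the spherical gradient. For a tangent field $Y$, let $|Y|_*^2=\sum_i Y_i^2/\gamma_i$. Then
$$\Gamma(\phi)\ge\sigma|\nabla\phi|^2,\qquad\Gamma(x_1)\le\sigma,\qquad|Y\cdot\nabla\phi|\le|Y|_*\Gamma(\phi)^{1/2}. \tag{3}$$
We set $\mathcal E(\phi)=\int\Gamma(\phi)$ and $\|\phi\|_H^2=\|\phi\|_2^2+\mathcal E(\phi)$. For a probability density $q$, we set $J(q)=\int\Gamma(q)/q$.

Let $A=\operatorname{diag}(k_{n(i)}^2)$ and $\hat A=A/\operatorname{tr}A$. The normalized enstrophy, and the tangential parts of the force and of the viscous term, are
$$\omega=x\cdot\hat Ax,\qquad F=e_1-\frac{x_1}Dx,\qquad W=\hat Ax-\frac\omega Dx. \tag{4}$$
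We have $\operatorname{div}F=-(1-1/D)x_1$ and $\operatorname{div}W=1-\omega$. From $\hat A_{ii}\le\frac124^{n(i)-N}$ and $\omega\le D$ we get
$$|F|_*^2\le\frac1\sigma,\qquad|W|_*^2\le\frac1\sigma\Big(\frac\omega{N^2}+\frac{\omega^2}N\Big)\le\frac{3\omega}\sigma. \tag{5}$$

Throughout, $N$ is large. Constants $C,c>0$ may depend on $\sigma$, $\beta$ and the parameters held fixed in a statement, but not otherwise on $B$ or $N$.

We use four classical inequalities [12, 13]. On a sphere of dimension $d\ge3$ and radius $R$, with its uniform probability and $a=R^2/d$,
$$\begin{gathered}\operatorname{Ent}(\phi^2)\le2a\!\int\!|\nabla\phi|^2,\qquad \operatorname{Var}\phi\le a\!\int\!|\nabla\phi|^2,\qquad \Big\|\phi-\!\int\!\phi\Big\|_1\le C\sqrt a\!\int\!|\nabla\phi|,\\ \|\phi\|_s^2\le\|\phi\|_2^2+(s-2)a\!\int\!|\nabla\phi|^2\qquad\Big(2\le s\le\frac{2d}{d-2}\Big).\end{gathered} \tag{6}$$
Here $\operatorname{Ent}g=\int g\ln(g/\!\int\! g)$. We also use the entropy inequality
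$$t\int\Psi\phi^2\le\operatorname{Ent}(\phi^2)+\|\phi\|_2^2\ln\int e^{t\Psi}. \tag{7}$$
Taking $\Psi=1_Q$ and $t=\ln(1+1/m(Q))$ gives
$$\int_Q\phi^2\le\frac{C\|\phi\|_H^2}{\ln(1+1/m(Q))}. \tag{8}$$
The set $\{|\phi|\ge\|\phi\|_2/2\}$ carries at least three quarters of $\int\phi^2$. Hence
$$\|\phi\|_H\le K\|\phi\|_2\quad\Longrightarrow\quad m\big(|\phi|\ge\tfrac12\|\phi\|_2\big)\ge c_K\ \text{ and }\ \|\phi\|_H\le C_K\|\phi\|_1. \tag{9}$$
Finally, for densities bounded in $L^2$, Hölder's inequality gives
$$\Big|\int\Phi\,(q_1-q_2)\Big|\le C\|\Phi\|_4\|q_1-q_2\|_1^{1/2}. \tag{10}$$

**Lemma 1.** *For every $i$,*
$$\int(x_i^2+\omega^2+\omega^{-1})\phi^2\le C\|\phi\|_H^2,\qquad\int|W|_*^2\phi^2\le\frac CN\|\phi\|_H^2, \tag{11}$$
$$\Big|\int(\omega-1)\phi_1\phi_2\Big|\le CN^{-1/2}\|\phi_1\|_H\|\phi_2\|_H. \tag{12}$$

*Proof.* The even moments of $x_i$ are at most those of a standard Gaussian, so $\int e^{x_i^2/4}\le\sqrt2$. The bound for $x_i^2$ follows from (6) and (7).

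For $\omega^2$, split $x=(x',x'')$ into its first and last $N$ coordinates, and write $\omega=\omega'+\omega''$ accordingly. Then $\omega'\le D2^{-N}$. Given $x'$, the vector $x''$ is uniform on a sphere of radius at most $\sqrt{2N}$, and the gradient along this sphere satisfies $\Gamma(\phi)\ge\frac14\sigma N^2|\nabla''\phi|^2$.

By convexity, $\mathbb E_m[e^{\omega''/8}|x']\le\sqrt2$. With $t=1/(16D)$, therefore,
$$\ln\mathbb E_m[e^{t\omega''^2}|x']\le t\,\mathbb E_m[\omega''^2e^{\omega''/16}|x']\le Ct.$$
Applying (6) and (7) conditionally on $x'$ gives $\int\omega''^2\phi^2\le C\|\phi\|_2^2+CN^{-1}\mathcal E(\phi)$.

For $\omega^{-1}$, let $z$ be the projection of $x$ on the last four coordinates, so that $\omega\ge c|z|^2$. The tangent field $Y=z/|z|^2-x/D$ has $|Y|\le1/|z|$ and $\operatorname{div}Y\ge2|z|^{-2}-1$. Integrating by parts against $\phi^2$ gives Hardy's inequality $\int\phi^2|z|^{-2}\le\int(\phi^2+|\nabla\phi|^2)$.

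The bound for $W$ now follows from (5). It implies (12), because the integral there equals $\int W\cdot\nabla(\phi_1\phi_2)$. ∎

### 2.2 The Gaussian thermostat

The simplest driven system on the sphere has a force $he_1$, $h>0$, whose work is removed uniformly from all modes. Its generator is
$$\mathcal L_h=S+(B+hF)\cdot\nabla. \tag{13}$$
By ellipticity it has a unique stationary density $\pi=\pi_h$, which is smooth and positive. We shall compare both shell models with it.

**Lemma 2.** *Fix $h$. Then $\|\pi\|_2\le C$. If a probability density $q$ satisfies $|\int q\,\mathcal L_h\phi|\le\delta\|\phi\|_H$ for all smooth $\phi$, then $\|q-\pi\|_1\le C\delta$.*

*Proof.* Test stationarity with $\Phi(\pi)$, where $\Phi'(t)=t^{s-2}$ and $s\in\mathbb R$. The term with $B$ vanishes by (1). With $g=\ln\pi$ we obtain
$$\int\Gamma(g)e^{sg}=h\int e^{sg}F\cdot\nabla g,\qquad\text{hence}\qquad\int\Gamma(g)e^{sg}\le\frac{h^2}\sigma\int e^{sg}. \tag{14}$$
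We apply Herbst's argument [13]. The function $s^{-1}\ln\int e^{sg}$ extends smoothly through $s=0$ and vanishes at $s=1$. Its derivative is $\operatorname{Ent}(e^{sg})/(s^2\int e^{sg})$, which is at most $h^2/\sigma^2$ by (6) and (14). Thus $\int\pi^2$ and $\int\pi^{-1}$ are at most $e^{2h^2/\sigma^2}$.

For smooth $\Psi$ with $|\Psi|\le1$, solve $\mathcal L_h\phi=\Psi-\int\Psi\pi$ with $\int\phi=0$. Multiplying by $\phi$, and then by $\phi\pi$, gives
$$\mathcal E(\phi)\le C\|\phi\|_2^2+4\|\phi\|_2,\qquad\int\Gamma(\phi)\pi\le C\|\phi\|_2.$$
If $\|\phi\|_2\ge1$, then (9) and the $L^1$ inequality in (6) give
$$\|\phi\|_2\le C\|\phi\|_1\le C\Big(\int\Gamma(\phi)\pi\Big)^{1/2}\Big(\int\pi^{-1}\Big)^{1/2}\le C\|\phi\|_2^{1/2}.$$
So $\|\phi\|_H\le C$ in every case, and $|\int\Psi(q-\pi)|=|\int q\,\mathcal L_h\phi|\le C\delta$. ∎

**Lemma 3.** *There is $c_0=c_0(\sigma,\beta)>0$ such that, for each fixed $h$, the following hold up to errors $o(1)$ as $N\to\infty$, uniformly in $i$:*
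$$c_0\min(h,1)\le\int x_1\pi\le\frac h\sigma,\qquad\|\pi-1\|_1\le\frac h{c_0},$$
$$\Big|\Big(\int x_i^2\pi\Big)^{1/2}-1\Big|\le\frac h{\sigma n(i)},\qquad\sum_{i\le6}\int x_i^2\pi\ge c_0\min(h,h^2).$$

*Proof.* In this proof $C$ does not depend on $h$. Put $J=J(\pi)$. By (14) with $s=1$,
$$J=h(1-1/D)\int x_1\pi\le h^2/\sigma.$$
This gives the upper bound on $\int x_1\pi$. By (6), $\|\pi-1\|_1\le C\sqrt J$, which gives the second claim.

The tangent field $Y=x_j(e_i-x_ix/D)$ has divergence $\delta_{ij}-x_ix_j$. Therefore
$$\Big|\int x_ix_j\pi-\delta_{ij}\Big|\le\sqrt J\Big(\int|Y|_*^2\pi\Big)^{1/2},\qquad|Y|_*\le\min\Big\{\frac{|x_j|}{\sqrt\sigma},\ \frac{|x_j|}{\sqrt{\gamma_i}}+\frac{|x_ix_j|}{\sqrt{\sigma D}}\Big\}.$$
For $i=j$, the second bound on $Y$ and the $L^2$ bound on $\pi$ give the third claim. The first bound on $Y$ gives $(\int x_j^2\pi)^{1/2}\le1+\sqrt{J/\sigma}$, and then $|\int B_1\pi|\le C(\sqrt J+J)$.

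The force balance $\int\pi\,\mathcal L_hx_1=0$ implies
$$h-o(1)\le\Big|\int B_1\pi\Big|+\sqrt{\sigma J}. \tag{15}$$
Hence $J\ge C^{-1}\min(h,h^2)$ for large $N$, which gives the lower bound on $\int x_1\pi$.

One of the two terms on the right of (15) is at least $h/3$. If it is the first, then $\sum_{i=3}^6\int x_i^2\pi\ge h/C$. If it is the second, then $\int x_1\pi\ge h/(9\sigma)$, so $\int x_1^2\pi\ge h^2/C$. ∎

We also need the large deviations of the injected power. Let $\Lambda(\lambda)$ be the principal eigenvalue of $\mathcal L_h+\lambda x_1$. By the Feynman–Kac formula, $\Lambda$ is convex, $\Lambda(0)=0$ and $\Lambda'(0)=\int x_1\pi$. Thus
$$M(h,\lambda)=\frac{\Lambda(\lambda)}\lambda\quad(\lambda\ne0),\qquad M(h,0)=\int x_1\pi_h \tag{16}$$
is nondecreasing in $\lambda$. It depends on $N$.

**Lemma 4.** *For $h$ in a bounded set, $\liminf_N\Lambda(\lambda)\ge c\lambda^2-C$, with $c,C$ independent of $\lambda$. The positive eigenfunction $\varphi$ with $\|\varphi\|_2=1$ satisfies $\|\varphi\|_H+\|\ln\varphi\|_2\le C_\lambda$.*

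*Proof.* The function $g=\ln\varphi$ solves
$$\Lambda=Sg+\Gamma(g)+(B+hF)\cdot\nabla g+\lambda x_1.$$
Integrate against the probability $m_a\propto e^{ax_1}m$. The terms with $S$ and $B$ become $-a\int\Gamma(x_1,g)\,dm_a$ and $-a\int B_1g\,dm_a$.

For $3\le i<j\le6$, the rotation $R_{ij}=x_i\partial_j-x_j\partial_i$ preserves $m_a$, so
$$\int x_ix_jg\,dm_a=-\tfrac12\int x_j^2R_{ij}g\,dm_a.$$
Conditioning on $x_1$ shows that the moments of $x_3,\dots,x_6$ are bounded uniformly in $a$. Using (3) and Cauchy–Schwarz, we get
$$\Lambda\ge\lambda\int x_1\,dm_a+\tfrac12\int\Gamma(g)\,dm_a-C(1+a^2). \tag{17}$$
Since $\int x_1\,dm_a\to a$, the choice $a=\lambda/(2C)$ proves the first claim.

The choice $a=0$ gives $\Lambda\ge\frac12\mathcal E(g)-C$. Multiplying the eigenvalue equation by $\varphi$ and using (11) gives $\Lambda+\mathcal E(\varphi)\le C_\lambda\|\varphi\|_H$. So $\|\varphi\|_H$, $\Lambda$ and $\mathcal E(g)$ are bounded, and so is $\operatorname{Var}g$.

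Jensen's inequality gives $\int g\le0$. By (9), $m(g\ge-\ln2)\ge c_\lambda$, so Chebyshev's inequality bounds $\int g$ from below. ∎

## 3. Viscous and Time-reversible Shell Models

The GOY nonlinearity used in [3] is
$$\dot U_n=ik_n\big(\bar U_{n+1}\bar U_{n+2}-\tfrac14\bar U_{n-1}\bar U_{n+1}-\tfrac18\bar U_{n-2}\bar U_{n-1}\big), \tag{18}$$
with $U_n=0$ outside $1\le n\le N$. It conserves energy. It is divergence-free because $\dot U_n$ does not contain $U_n$. Also, $\dot U_1$ is real-bilinear in $U_2$ and $U_3$. So (1) holds, as it does for the Sabra model.

A constant force acts on the first shell. We choose coordinates in that shell so that the force is $fe_1$, with $f>0$. The viscous and reversible models have generators
$$\begin{aligned}\mathcal G_\nu&=(B+fe_1-\nu Au)\cdot\nabla_u+r^3S_u,\\ \mathcal G_E&=(B+fe_1-\alpha(u)Au)\cdot\nabla_u+r^3S_u,\qquad\alpha(u)=\frac{fu_1}{u\cdot Au}.\end{aligned} \tag{19}$$
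For $\sigma=0$ these are the two systems of [3]. The second conserves $E$, and its drift is reversible under $(u,t)\to(-u,-t)$. The noise is self-adjoint and invariant under $u\to-u$, so it selects no direction of time.

The factor $r^3$ gives the noise the same scaling as $B$. It acts on shell $n$ at rate at most $r\sigma n^2$, while the turnover rate at the thermal amplitude $r$ is $r2^n$.

We let $N\to\infty$ with $f$, $\sigma$ and
$$\kappa=\nu\operatorname{tr}A$$
fixed. Thus $\nu\sim\frac38\kappa k_N^{-2}$, and $\kappa$ is the rate of phase-space contraction.

On the sphere of energy $E$, with $h_N=f/r^2=fN/E$,
$$r^{-1}\mathcal G_E=\mathcal L_{h_N}-h_N\frac{x_1}\omega W\cdot\nabla. \tag{20}$$
There is a unique stationary density $\rho(x)$, which is smooth. We write $\langle\cdot\rangle_E$ for averages in this state.

For the viscous model, with $\ell=\ln r$,
$$r^{-1}\mathcal G_\nu=S+\Big(B+\frac f{r^2}F-\frac\kappa rW\Big)\cdot\nabla+\frac vD\partial_\ell,\qquad v=\frac{fx_1}{r^2}-\frac{\kappa\omega}r. \tag{21}$$
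The coefficient of $B$ is now independent of $r$. This is why $B$ will cancel even after averaging over energies.

In the variable $u$, the stochastic equation has locally Lipschitz coefficients, and the ball $|u|\le f/(\nu k_1^2)$ is invariant and attracting. So stationary states exist and are supported in this ball. Let $\mu$ be any one of them, with averages $\langle\cdot\rangle_\nu$.

Testing with $u_1$ times a cutoff shrinking to the origin shows that $\mu(\{0\})=0$. Away from the origin, $\mu$ has a smooth density $P$ by Hörmander's theorem. Indeed, the noise fields span the tangent space of each sphere. The radial parts of their iterated brackets with the drift are proportional to the tangential derivatives of $v$, and $v$ is analytic and nonconstant on each sphere.

Let $\bar q$ be the density of $x$ under $\mu$. Testing with functions of $r$ shows that no net current crosses an energy surface:
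$$\langle v\mid r\rangle_\nu=0. \tag{22}$$

## 4. Analytical Results

For each $N$ and $\kappa$, choose any viscous stationary state $\mu$. As in [3], we compare it with the reversible state of energy $\bar E=\langle E\rangle_\nu$.

**Theorem 1.** *Assume (1) and fix $f,\sigma>0$. For every sequence $N\to\infty$ there are a subsequence and a nonincreasing function $T:(0,\infty)\to(0,\infty)$, with $T(0+)=\infty$ and $T(\infty)=0$, such that the following hold along the subsequence at every continuity point $\kappa$ of $T$.*

1. *$\langle|E/N-T(\kappa)|^s\rangle_\nu\to0$ for every $s>0$.*

2. *The laws of the normalized field $x$ merge in total variation:*
$$d_N(\kappa):=\|\bar q-\rho\|_1\to0.$$

3. *For every $p>0$, $\langle\Phi\rangle_\nu-\langle\Phi\rangle_{\bar E}\to0$ uniformly over all measurable $\Phi$ that are positively homogeneous of degree $p$ and satisfy $|\Phi(u)|\le\sum_ia_i|u_i|^p$ for some probability vector $(a_i)$. Moreover,*
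$$\max_{1\le n\le N}\left|\frac{\langle|U_n|^p\rangle_\nu}{\langle|U_n|^p\rangle_{\bar E}}-1\right|\to0.$$

4. *In both ensembles the mean dissipation $f\langle u_1\rangle$ tends to $\kappa T(\kappa)>0$. However,*
$$\frac{\langle\alpha\rangle_{\bar E}}\nu\to\frac43\ln4.$$

Up to a constant factor, item 3 includes the flux-based structure functions $\Sigma_{n,p}$ measured in [3].

Subsequences appear because (1) imposes no relation between the fields $B$ for different $N$. If $\mu$ is chosen measurably in $\kappa$, dominated convergence gives, along the full sequence,
$$\int_0^Kd_N(\kappa)\,d\kappa\to0\qquad\text{for all }K,\sigma>0.$$
By a diagonal argument this remains true for some $K_N\to\infty$ and $\sigma_N\to0$. The noise can therefore be removed, sufficiently slowly, in the same limit.

The second theorem describes the common state.

**Theorem 2.** *Let $E/N\to T\in(0,\infty)$ and $h=f/T$. Up to errors $o(1)$, uniform in $i$, the reversible state satisfies*
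$$c_0\min(h,1)\le\frac{\langle u_1\rangle_E}{\sqrt T}\le\frac h\sigma,\qquad\|\rho-1\|_1\le\frac h{c_0},$$
$$\left|\sqrt{\frac{\langle u_i^2\rangle_E}T}-1\right|\le\frac h{\sigma n(i)},\qquad\frac1T\sum_{n\le3}\langle|U_n|^2\rangle_E\ge c_0\min(h,h^2).$$

For small $\kappa$, $h$ is small and the state is nearly microcanonical. For large $\kappa$, the energy of the first three shells exceeds its equipartition value by an arbitrarily large factor, while the high shells remain thermalized.

### 4.1 The reversible state

Theorem 2 follows from Lemma 3, (10) and the next lemma.

**Lemma 5.** *If $h_N\to h$, then $\|\rho\|_H\le C$, $\|\rho-\pi_h\|_1\to0$, and*
$$\int\frac{x_1}\omega\rho=\frac43\ln4\int x_1\rho+o(1).$$

*Proof.* By (5) and $x_1^2\le2N$,
$$\Big|\frac{x_1}\omega W\Big|_*^2\le\frac{2\omega^{-1}+x_1^2}{\sigma N}.$$
Test stationarity for (20) with $\rho$ and use (11). This gives $\mathcal E(\rho)\le C\|\rho\|_2^2+CN^{-1}\|\rho\|_H^2$, so $\|\rho\|_H\le C$ by (9). The same bounds give
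$$\Big|\int\rho\,\mathcal L_h\phi\Big|\le C\big(N^{-1/2}+|h_N-h|\big)\|\phi\|_H,$$
and Lemma 2 applies.

Now split $x=(x',x'')$ as in Lemma 1. The conditional Poincaré inequality gives $\|\rho-\mathbb E_m[\rho|x']\|_2\le C/N$.

For each fixed $j$, $\omega$ dominates a constant times the sum of the last $j$ squared coordinates. So every fixed moment of $1/\omega$ under $m$ stays bounded. The same holds conditionally on $x'$ when $|x''|^2\ge N/2$.

In $m$-probability, $|x''|^2/N\to1$. The conditional law of $\omega$ therefore tends to that of
$$\omega_\infty=\tfrac34\sum_{j\ge0}4^{-j}\xi_j,$$
where the $\xi_j$ are independent exponentials of mean one. Hence $\mathbb E_m[\omega^{-1}|x']\to\mathbb E\,\omega_\infty^{-1}$ in $L^4$, and
$$\int\frac{x_1}\omega\rho=\mathbb E\,\omega_\infty^{-1}\int x_1\rho+o(1).$$

To find the constant, let $\Pi(t)=\prod_{j\ge0}(1+4^{-j}t)^{-1}$, so that $(1+t)\Pi(t)=\Pi(t/4)$. Frullani's integral gives
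$$\mathbb E\,\omega_\infty^{-1}=\frac43\int_0^\infty\Pi(t)\,dt=\frac43\int_0^\infty\frac{\Pi(t/4)-\Pi(t)}t\,dt=\frac43\ln4.\qquad∎$$

### 4.2 The viscous state near a given energy

To prove that the energy concentrates, we must describe $\mu$ also at exponentially rare energies. We select such energies by a weight.

Call $w=e^{D\psi(\ell)}$ an *$L$-weight* if $\psi\in C^1$ and
$$|\psi'|\le L,\qquad\psi(\ell)\le4\ell+L,\qquad\langle w\rangle_\nu=1.$$
Let $\tilde{\mathbb E}$ be expectation under $w\mu$, and let $q$ be the density of $x$ under this measure. Testing stationarity with $\phi(x)w/r$ gives
$$\tilde{\mathbb E}\Big[S\phi+\Big(B+\frac f{r^2}F-\frac\kappa rW\Big)\cdot\nabla\phi+\Big(\psi'-\frac1D\Big)v\phi\Big]=0. \tag{23}$$
This test function is allowed because (21) is of first order in $\ell$ and $w\le e^{LD}r^{4D}$.

**Lemma 6.** *Fix $\kappa$ and $L$. Then $\|q\|_H\le C$ for all $L$-weights.*

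*Suppose that, along a sequence $N\to\infty$ of $L$-weights, $(\ell,\psi'(\ell))$ tends to a constant $(y,\theta)$ in probability under $w\mu$. Put $h=fe^{-2y}$ and $\bar x=\kappa e^y/f$. Then $M(h,\theta h)\to\bar x$. If $\theta=0$, then also $\|q-\pi_h\|_1\to0$.*

*Proof. Step 1: regularity.* Let $Z(x)=\tilde{\mathbb E}[r^{-8}|x]^{1/8}$. Since $\tilde{\mathbb E}[w^{-1}|x]=\bar q/q$, Jensen's inequality gives
$$Z^8\le e^{2L}(\bar q/q)^{2/D},\qquad\tilde{\mathbb E}\,r^{-8}\le e^{2L}.$$
By (23), $Sq=\operatorname{div}Y+g$ in distributions, where
$$|Y|+|g|\le C_N\big(q+\bar q^{1/(2D)}q^{1-1/(2D)}\big).$$
If $q\in L^s$, the right side lies in $L^{s'}$ for some $s'\ge1$ with $1/s'\le1/s+1/(2D)$. Elliptic regularity and Sobolev embedding lower the reciprocal exponent by any amount less than $1/(D-1)$. After finitely many steps $q$ is bounded, and then $q\in H^1$. So we may take $\phi=q$ in (23).

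*Step 2: the uniform bound.* With $\phi=q$ the term with $B$ vanishes. By (3), (5) and Young's inequality, for every $\delta>0$,
$$\begin{aligned}\mathcal E(q)&\le C\int\big(Z^4+Z^2\omega+Z^2|x_1|+Z\omega\big)q^2\\&\le\delta\int(\omega^2+x_1^2)q^2+C_\delta\int(1+Z^8)q^2.\end{aligned}$$
Let $s=2+2/(D-2)$. Hölder's inequality, $\|q\|_s\ge1$ and (6) give
$$\int Z^8q^2\le C\int\bar q^{2/D}q^{2-2/D}\le C\|q\|_s^2\le C\|q\|_2^2+\frac CN\mathcal E(q). \tag{24}$$
Use (11), choosing $\delta$ small and then $N$ large. We obtain $\|q\|_H\le C\|q\|_2$. By (9), $\|q\|_H\le C$, and then $\int Z^8q^2\le C$.

*Step 3: freezing the coefficients.* The term with $W$ in (23) is $o(1)\|\phi\|_H$, because
$$\int Z^2|W|_*^2q^2\le C\Big(\int|W|_*^2q^2\Big)^{1/2}\Big(\int Z^4\omega q^2\Big)^{1/2}\le CN^{-1/2}.$$

Let $a$ be one of $r^{-2}$, $r^{-1}$, $(\psi'-1/D)r^{-2}$, $(\psi'-1/D)r^{-1}$. Let $a_\infty$ be its limit in probability, and put $\eta(x)=\tilde{\mathbb E}[\,|a-a_\infty|\mid x]$. The bound on $\tilde{\mathbb E}r^{-8}$ gives $\|\eta q\|_1\to0$.

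Also $\eta^4\le C(1+Z^8)$, so $\int_Q\eta^2q^2\le C(\int_Qq^2)^{1/2}$ for every set $Q$. By (8), the functions $(\eta q)^2$ are uniformly integrable. Hence $\|\eta q\|_2\to0$.

By (11), replacing each such coefficient by its limit in (23) costs $o(1)\|\phi\|_H$. By (12) we may then replace $\omega$ by $1$. With $\lambda=\theta h$, this gives
$$\sup_{\|\phi\|_H\le1}\Big|\int q\,\big(\mathcal L_h\phi+\lambda(x_1-\bar x)\phi\big)\Big|\to0. \tag{25}$$
By (22), $\tilde{\mathbb E}v=0$. The same replacements in this identity give $\int x_1q\to\bar x$.

*Step 4: conclusion.* If $\theta=0$, apply Lemma 2 and (10). Otherwise, insert the eigenfunction of Lemma 4 in (25), obtaining $(\Lambda-\lambda\bar x)\int q\varphi\to0$. By Jensen's inequality,
$$\int q\varphi\ge\exp\int q\ln\varphi\ge\exp\big(-\|q\|_2\|\ln\varphi\|_2\big)\ge c.$$
Thus $\Lambda/\lambda\to\bar x$. ∎

### 4.3 Large deviations of the energy

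The balance between injection and dissipation might hold at several energies. We now show that the energies actually selected by $\mu$ decrease with the viscosity. We use touching test functions and principal eigenvalues, as in the Hamilton–Jacobi approach to large deviations [14].

Any sequence of laws on $\mathbb R$ has a subsequence satisfying a weak large deviation principle [15, §4.1]. For the laws of $\ell$, this gives a lower semicontinuous $V:\mathbb R\to[0,\infty]$ such that
$$\liminf\tfrac1D\ln\mu(\ell\in O)\ge-\inf_OV,\qquad\limsup\tfrac1D\ln\mu(\ell\in K)\le-\inf_KV$$
for open $O$ and compact $K$. We call any such $V$ a rate function for $\kappa$.

**Lemma 7.** *Every zero $y$ of $V$ satisfies $e^y\ge r_*:=\min(\sqrt f,\,c_0f/\kappa)$.*

*If $V_1,V_2$ are rate functions for $\kappa_1<\kappa_2$ along the same subsequence, and $V_1(y_1)=V_2(y_2)=0$, then $y_2\le y_1$.*

*Proof.* Suppose that $V(y)<\infty$ and that $\theta$ is a subgradient at $y$, meaning
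$$V(\ell)\ge V(y)+\theta(\ell-y)+o(|\ell-y|).$$
Since $V\ge0$, we can choose $\psi_0\in C^1$ with $\psi_0(y)=V(y)$ and $\psi_0'(y)=\theta$, with $\psi_0<V$ elsewhere, and with slope $4$ near $-\infty$ and slope $-4$ near $+\infty$.

The large deviation bounds show that $\langle e^{D\psi_0}\rangle_\nu\ge e^{-o(D)}$, and that the contribution from outside any neighbourhood of $y$ is exponentially small. So the normalized functions $e^{D\psi_0}$ are $L$-weights for a fixed $L$, and they concentrate at $y$. Lemma 6 gives
$$M(h,\theta h)\to\frac{\kappa e^y}f,\qquad h=fe^{-2y}. \tag{26}$$
At a zero of $V$ we can take $\theta=0$. Lemma 3 then proves the first claim.

By (26) and the quadratic lower bound in Lemma 4, the subgradients of $V$ are bounded on bounded intervals. A lower semicontinuous function on an open interval, finite somewhere and with subgradients bounded by $K$, is finite and $K$-Lipschitz [16, §1.7]. So $V_1$ and $V_2$ are locally Lipschitz.

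Apply (26) to both at a point where both are differentiable. The limit is strictly larger for $\kappa_2$, and $M$ is nondecreasing in its second argument. Hence $V_1'<V_2'$ almost everywhere, so $V_2-V_1$ is strictly increasing. Since $(V_2-V_1)(y_2)\le0\le(V_2-V_1)(y_1)$, we get $y_2\le y_1$. ∎

### 4.4 Very large and very small energies

**Lemma 8.** *For each $\kappa$ there are $r_\pm,c>0$ such that, for large $N$,*
$$\langle r^{4D}\rangle_\nu\le r_+^{4D},\qquad\mu(r\le r_-)\le e^{-cN}.$$

*Proof. Large energies.* Write $\langle r^{4D}\rangle_\nu=R^{4D}$ and suppose $R\ge1$. Then $(r/R)^{4D}$ is a $4$-weight, and $\tilde{\mathbb E}r^{-2}\le R^{-2}$. By (22) and Lemma 6,
$$\kappa\int\omega q=f\,\tilde{\mathbb E}[x_1/r]\le C/R.$$
The left side tends to $\kappa$ by (12), so $R$ is bounded.

*Small energies.* Take $r_-<r_*/2$, to be fixed below. By Lemma 7,
$$\mu(r_-\le r\le2r_-)\le e^{-cN}, \tag{27}$$
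since otherwise some rate function would have a zero in the corresponding interval. To exclude mass closer to the origin, we combine an entropy balance with a force balance.

Let $q_r$ be the conditional density of $x$ given $r$, and put $J_r=J(q_r)$. Let $b=B+fe_1-\nu Au$, so that $\operatorname{div}b=-\kappa$. We first claim that
$$\langle rJ_r\rangle_\nu=\int r^3\frac{\Gamma_u(P)}P\,du\le\kappa. \tag{28}$$

To see this, fix $N$ and switch the noise off smoothly in a small ball around the origin. Start from a smooth compactly supported density $P_0$ with $\int|P_0-P|\,du\le\delta$. The density $P_t$ stays smooth and supported in a fixed ball, and
$$\frac d{dt}\int P_t\ln P_t\,du=\kappa-\mathcal J(P_t),$$
where $\mathcal J$ is the integral in (28) with the cutoff inserted. The entropy is bounded below and $\mathcal J$ is convex. So the average of the densities over $[0,t]$ has $\mathcal J\le\kappa+C(P_0)/t$.

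Now remove the cutoff and let $t\to\infty$. Every limit point is within $\delta$ of $\mu$ in total variation, because Markov evolution contracts this distance. Let $\delta\to0$. Weak lower semicontinuity of the Fisher information gives (28).

Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le r_-$ and to $0$ for $r\ge2r_-$. Multiply the stationary equation by $(1-\chi)(1+\ln P)$, regularizing the logarithm where $P=0$. This gives
$$\langle(1-\chi)rJ_r\rangle_\nu=\kappa\langle1-\chi\rangle_\nu-\langle\chi'\dot r\ln P\rangle_\nu,\qquad\dot r=\frac{fx_1-\kappa r\omega}D.$$
By (22), we may replace $\ln P$ by $\ln q_r$ in the last term. On the support of $\chi'$ we have $|\dot r|\le C$. Jensen's inequality and (6), with $s=2+2/(D-2)$, give
$$\operatorname{Ent}q_r\le(D-1)\ln\|\sqrt{q_r}\|_s^2\le CD\sqrt{J_r}.$$
By (27), (28) and Cauchy–Schwarz, the last term of the balance is therefore exponentially small. Subtracting the balance from (28), we obtain
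$$\langle\chi rJ_r\rangle_\nu\le\kappa\langle\chi\rangle_\nu+O(e^{-cN}). \tag{29}$$

Next test stationarity with $u_1\chi(r)$. The term with $\chi'$ is exponentially small by (27). So is the viscous term, since $\nu k_1^2\le C4^{-N}$. By (3) and (11), the conditional means of $B_1(u)$ and $r^3S_uu_1$ have modulus at most $C_1r^2(1+J_r)$, with $C_1$ independent of $r_-$. Using (29),
$$f\langle\chi\rangle_\nu\le2C_1\big(4r_-^2+2\kappa r_-\big)\langle\chi\rangle_\nu+O(e^{-cN}).$$
For $r_-$ small enough, this gives $\langle\chi\rangle_\nu=O(e^{-cN})$. ∎

### 4.5 Proof of Theorem 1

By Lemma 8, the laws of $\ell$ are tight for each $\kappa$, and their limit points have compact support. Choose a subsequence along which they converge for all rational $\kappa$.

A point in the support of a limit law is a zero of every rate function extracted from the same subsequence. So, by Lemma 7, the support for a larger $\kappa$ lies weakly to the left of the support for a smaller one.

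Let $y(\kappa)$ be the supremum of the union of the supports over rational $\kappa'>\kappa$. This function is finite and nonincreasing. For any real $\kappa>0$, Lemma 7 places every limit law in $[y(\kappa),y(\kappa-)]$. Put $T=e^{2y}$. At a continuity point, $r^2\to T$ in probability. The moment bound of Lemma 8 then gives item 1.

Fix such a $\kappa$ and let $h=f/T$. Choose $\psi_0\le0$ in $C^1$, equal to $0$ for $\ell\ge\ln r_-$ and with slope $4$ near $-\infty$. By Lemma 8, the normalized function $w\propto e^{D\psi_0}$ is an $L$-weight for a fixed $L$, and $w\mu$ is exponentially close to $\mu$ in total variation.

Lemma 6 with $\theta=0$ gives $\|q-\pi_h\|_1\to0$. Since $fN/\bar E\to h$, Lemma 5 gives $\|\rho-\pi_h\|_1\to0$. This proves item 2.

For item 3, write $\Phi(u)=r^p\Phi(x)$. On the sphere, $|\Phi|\le D^{p/2}$ and $\|\Phi\|_4\le C_p$. The region $r\le r_-$ contributes exponentially little under both $\mu$ and $w\mu$, and elsewhere $w=1+O(e^{-cN})$. Item 1, Cauchy–Schwarz and $\|q\|_2\le C$ then give
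$$\langle\Phi\rangle_\nu=T^{p/2}\int\Phi q+o(1)$$
uniformly in $\Phi$. By (10) we may replace $q$ by $\rho$, which proves the first assertion. The assertion about ratios follows because $\int_{|x_i|\le\delta}\rho\le C\sqrt\delta$, so the denominators are bounded below uniformly in $n$.

Lemma 6 also gives $\int x_1\pi_h\to\kappa\sqrt T/f$. Hence $f\langle u_1\rangle\to\kappa T$ in both ensembles. With $\bar r^2=\bar E/N$, Lemma 5 gives
$$\frac{\langle\alpha\rangle_{\bar E}}\nu=\frac f{\kappa\bar r}\int\frac{x_1}\omega\rho\to\frac43\ln4,$$
which is item 4.

Finally, Lemma 3 gives
$$c_0\min\Big(1,\frac fT\Big)\le\frac{\kappa\sqrt T}f\le\frac f{\sigma T}$$
at every continuity point. Hence $T(0+)=\infty$ and $T(\infty)=0$. ∎

## 5. Conclusions

With a weak conservative noise, the prescription of [3] is asymptotically exact in the limit $\nu\propto k_N^{-2}$. Fixing the energy at its viscous mean reproduces the full law of the normalized field and all its structure functions. In this setting the energy constraint is not limited to quasi-equilibrium.

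The equivalence does not come from the multiplier averaging to $\nu$. The thermalized shells form a reservoir whose temperature changes slowly, and the two dissipative terms serve only to set that temperature. The enstrophy is carried by the last few shells and keeps fluctuating, which produces the factor $\frac43\ln4$. This factor is independent of the nonlinearity, the forcing and the noise strength, so it can be tested numerically.

Several questions remain open. The proof needs $\sigma>0$ and gives no rate at which the noise can be removed. The noise couples all shells, and we have not estimated its share of the energy transfer. We have not computed scaling exponents, nor excluded jumps of $T(\kappa)$, which would correspond to first-order transitions. Finally, the Kolmogorov wave number lies beyond the cutoff in our limit, so the theorems do not cover the regime with a resolved dissipative range.

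## References

1. G. Gallavotti, Phys. Lett. A **223**, 91 (1996); Physica D **105**, 163 (1997).
2. Z.-S. She and E. Jackson, Phys. Rev. Lett. **70**, 1255 (1993).
3. L. Biferale, D. Pierotti and A. Vulpiani, *Time-reversible dynamical systems for turbulence*, arXiv:chao-dyn/9710024.
4. L. Biferale, M. Cencini, M. De Pietro, G. Gallavotti and V. Lucarini, Phys. Rev. E **98**, 012202 (2018).
5. V. Shukla, B. Dubrulle, S. Nazarenko, G. Krstulovic and S. Thalabard, *Phase transition in time-reversible Navier–Stokes equations*, arXiv:1811.11503.
6. G. Margazoglou, L. Biferale, M. Cencini, G. Gallavotti and V. Lucarini, Phys. Rev. E **105**, 065110 (2022).
7. D. Ruelle, *A remark on the equivalence of isokinetic and isoenergetic thermostats in the thermodynamic limit*, arXiv:math-ph/0001029.
8. G. Gallavotti and E. Presutti, *Nonequilibrium, thermostats and thermodynamic limit*, arXiv:0905.3150.
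9. F. Bonetto, E. A. Carlen, R. Esposito, J. L. Lebowitz and R. Marra, *Propagation of chaos for a thermostated kinetic model*, arXiv:1305.7282.
10. S. Olla, S. R. S. Varadhan and H.-T. Yau, Commun. Math. Phys. **155**, 523 (1993).
11. J. Kurchan, *Six out of equilibrium lectures*, arXiv:0901.1271.
12. W. Beckner, Ann. of Math. **138**, 213 (1993).
13. D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
14. J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes* (AMS, 2006).
15. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
16. F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, *Nonsmooth Analysis and Control Theory* (Springer, 1998).
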